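\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[proposition]{Question}

\def\BQ{\mathbb Q}
\def\BC{\mathbb C}
\def\BE{\mathbb E}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\W{\mathcal W}
\def\sA{\mathsf A}
\def\sG{\mathsf G}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\om{\omega}
\def\ep{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\we{\wedge}
\def\ot{\otimes}
\def\sp{\mathfrak{sp}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Symplectic invariants beyond the stable range]
{Trivalent graphs and symplectic invariants beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
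Garoufalidis and Nakamura described the symplectic invariants of degree $2m$
of the algebra $\La U/([2^2]_{\sp})$ in genus $g\ge 3m$. We show that their
description gives the asymptotically correct dimension down to
$g\approx 3m/2$ and no further, and we find the growth rate of the whole
invariant algebra. This yields new upper bounds for the tautological algebra
of the mapping class group, and its vanishing above degree $4g/3$ for a
surface with boundary.
\end{abstract}

\maketitle

\section{Introduction}

Fix $g\ge3$. Let $H$ be the standard $2g$-dimensional module of the rational
symplectic Lie algebra $\sp=\sp_g$, and put $U=\La^3H/H$. The irreducible
module $[2^2]_{\sp}$ occurs exactly once in $\La^2U$ \cite[\S10]{Ha}. This
paper is about the $\sp$-invariants of
$$
\B=\La U/([2^2]_{\sp}).
$$
They lie in even degrees, and we write $b(g,m)=\dim\B^{\sp}_{2m}$.

The interest of $\B^{\sp}$ comes from the mapping class group $M_g$ of a
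closed surface of genus $g$. By work of Morita and Kawazumi--Morita
\cite{Mo1,KM} (see also \cite[\S2]{Mo3}), it maps onto the tautological
algebra $\mathcal R(M_g)\subset H^*(M_g,\BQ)$ generated by the
Morita--Mumford--Miller classes. Garoufalidis and Nakamura
\cite[Theorem 1]{GN} described $\B^{\sp}_{2m}$ for $g\ge3m$ by trivalent
graphs modulo a relation of type $I=H$. The form of that relation was later
corrected (see \cite{Ak} and the corrigendum to \cite{GN}). The conclusion
is that $\B^{\sp}$ is stably a polynomial algebra with one generator in each
positive even degree. Thus
$$
b(g,m)=p(m)\qquad(g\ge3m),
$$
where $p$ is the partition function. For the stable structure of all of $\B$,
see \cite{GG,RW}.

When $g<3m$, the invariant tensors degenerate and new relations appear
\cite{Mo2}. Morita conjectured that in every genus $\B^{\sp}$ is isomorphic
to $\mathcal R(M_g)$ and satisfies Poincar\'e duality
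\cite[Conjecture 1]{Mo3}. Pixton \cite{Pi} has shown that
$\mathcal R(M_{25})$ does not satisfy duality, so the two assertions cannot
both hold for $g=25$.

The stable algebra maps onto $\B^{\sp}$ in every genus, so $p(m)-b(g,m)$
counts the unstable relations. Our main result locates the point at which they
stop being negligible.

\begin{theorem}\label{thm.1}
(a) As $m\to\infty$ we have, uniformly in $g$,
$$
\frac{b(g,m)}{p(m)}\longrightarrow
\begin{cases}
1&\text{if } g\ge\frac32m+5\sqrt m\log m,\\[2pt]
0&\text{if } g\le\frac32m-5\sqrt m\log m.
\end{cases}
$$
(b) We have $b(g,m)=0$ for $m>g$. For $g/3<m\le g$,
\begin{align}
b(g,m)&\ge p(m)-(3m-g)^3\exp\bigl(\tfrac{2\pi}3\sqrt{3m-g}\,\bigr),
\label{eq.low}\\
b(g,m)&\le g\,p\bigl(\lfloor(2g+1)/3\rfloor\bigr),\label{eq.up1}\\
b(g,m)&\le (m+1)^{3+\log_2m}\,p(2g-2m).\label{eq.up2}
\end{align}
(c) As $g\to\infty$,
$$
\dim\B^{\sp}=\exp\bigl(\tfrac{2\pi}3\sqrt g+O(\log g)\bigr),
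$$
and all but a fraction $o(1)$ of this dimension lies in the degrees $2m$ with
$m=\frac23g+O(\sqrt g\log^2g)$.
\end{theorem}

The upper bounds come from explicit spanning sets
(Proposition \ref{prop.span}), and they pass to the quotient
$\mathcal R(M_g)$. That algebra vanishes in degree $2m$ for $m>g-2$
\cite{Lo}. The best earlier general bound known to us is due to
Pandharipande, Pixton and Zvonkine \cite[Theorem 6]{PPZ}: the dimension in
degree $2m$ is at most the number of partitions of $m$ into at most $g-1-m$
parts. If $m/g$ tends to a limit in $(\frac23,1)$, this number is asymptotic
to $p(m)$, whereas \eqref{eq.up2} is smaller by a factor exponential in
$\sqrt g$. In the resulting bound for $\log\dim\mathcal R(M_g)$, the
coefficient of $\sqrt g$ drops from $\pi\sqrt{2/3}$ to $2\pi/3$.

Theorem \ref{thm.1} also shows that $\B^{\sp}$ fails Poincar\'e duality for
all large $g$, since duality would make $b(g,m)$ symmetric about some
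$m\le g/2$.

The threshold is sharper for a second algebra of \cite{GN}. Let
$$
\B'=\La\La^3H/(\operatorname{Im}f_{IH})
$$
be the quotient that corresponds to the unrestricted relation $I=H$; its
definition is recalled in \S\ref{sub.graphs}. Put
$b'(g,m)=\dim(\B')^{\sp}_{2m}$. This algebra is related to the mapping class
group $M_{g,1}$ of a surface with one boundary component.

\begin{theorem}\label{thm.2}
If $g<\frac32m$, then $b'(g,m)=0$. If $m\to\infty$ and
$g\ge\frac32m+5\sqrt m\log m$, then $b'(g,m)/p(m)\to1$. Moreover, every
monomial in the Morita--Mumford--Miller classes of cohomological degree
greater than $4g/3$ vanishes in $H^*(M_{g,1},\BQ)$.
\end{theorem}

For comparison, \cite{Lo} gives vanishing above degree $2g-4$.

The relations that we use are a dual form of the Faber--Zagier relations,
which Pandharipande and Pixton \cite{PP} proved on the moduli space of curves.
We need them in $\B$ itself, and so derive them there. The derivation follows
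the known principle that poles cancel when two critical points collide
\cite{Ja,PPZ}. The idea of obtaining relations from the second fundamental
theorem of invariant theory is Morita's \cite{Mo2}. The new step is to put
enough of the relations in triangular form. For this we use Gauss's continued
fraction for the Airy series, and translation invariant polynomials in about
$\log_2m$ variables.

We do not find $b(g,m)$ exactly. Our lower bounds concern $\B^{\sp}$ and not
its image in cohomology, and we do not settle the injectivity asserted in
Morita's conjecture.

\section{A reduction of Theorem \ref{thm.1}}\label{sec.2}

\subsection{Trivalent graphs and a Frobenius algebra}\label{sub.graphs}

We place $H$ in degree $1$ and use the Koszul sign rule without writing the
signs. Thus \emph{symmetric}, \emph{commutative} and \emph{trace} have their
graded meanings. The variables $x,y,z,w$ may be read as even elements of $H$
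tensored with an auxiliary exterior algebra.

With this convention the symplectic form $\la\ ,\ \ra$ is symmetric. Its
inverse $\sum h_i\ot h^i$ is the \emph{copairing} of $H$, and
$D:=\sum\la h_i,h^i\ra=-2g$. The form $c(x,y,z)=x\we y\we z$, with values in
the generators of $\La\La^3H$, is also symmetric. The algebra $\La U$ is the
quotient in which $c$ becomes traceless.

A trivalent graph $\Ga$ may have loops and multiple edges. It has
\emph{degree} $m$ if it has $2m$ vertices. Placing $c$ at each vertex and the
copairing on each edge gives an invariant
$\alpha_\Ga\in\La^{2m}\La^3H$. By the first fundamental theorem \cite{W},
these span the invariants in every genus. Put
$$
\Omega(x,y,z,w)=\sum_i\bigl(c(x,w,h_i)c(h^i,y,z)-c(y,w,h_i)c(h^i,x,z)\bigr).
$$
The values of $\Omega$ span the subspace $\operatorname{Im}f_{IH}$ of
\cite{GN}, and $\B'$ is the quotient of $\La\La^3H$ by the ideal that they
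generate.

For a graded commutative algebra $R$, put
$$
V=R\ot(\BQ1\oplus H\oplus\BQ\om),\qquad \deg1=0,\quad\deg\om=2.
$$
Extend the form to $V$ by $\la1,\om\ra=1$ and $\la1,1\ra=\la\om,\om\ra=0$,
with $1$ and $\om$ orthogonal to $H$. Write $\tau(X)=\la1,X\ra$ and
$\chi=2-2g$. The next proposition is an algebraic counterpart of the
contraction formulas of \cite{KM,KR,RW}.

\begin{proposition}\label{prop.frob}
Let $R$ be $\B$ or $\B'$.

(a) There is a unique graded commutative $R$-algebra structure on $V$ with
unit $1$ such that $\la X,X'\ra=\tau(XX')$ on $V$ and
$\tau(xyz)=c(x,y,z)$ on $H$.

(b) Put $e=2\om+\sum h_ih^i$ and $e_j=\tau(e^{j+1})\in R_{2j}$, so that
$e_0=\chi$. Then $e_1,e_2,\dots$ generate $R^{\sp}$. In $\B'$ we have
$\alpha_\Ga=e_m$ for every connected $\Ga$ of degree $m$.

(c) There is an algebra homomorphism $\B\to\B'$ taking each $e_j$ to $e_j$.
\end{proposition}

\subsection{The unstable relations}

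Fix $m\ge1$, and let $\ell$ be a linear form on the span of the formal
monomials $e_\mu=e_{\mu_1}e_{\mu_2}\cdots$, where
$\mu=(\mu_1\ge\mu_2\ge\cdots)$ is a partition of $m$. We let $\ell$ vanish in
the other degrees. For a series $Z=\sum_{i\ge0}Z_i\hbar^i$ with $Z_0$
invertible, put
\begin{equation}\label{eq.P}
P(Z)=Z_0^{\chi}\;
\ell\Bigl(\exp\sum_{j\ge1}e_j\,[\hbar^j]\log(Z/Z_0)\Bigr).
\end{equation}
The map $\ell\mapsto P$ is an isomorphism onto the span of the monomials
$Z_0^{\chi-l}Z_\mu$. Here $Z_\mu=Z_{\mu_1}\cdots Z_{\mu_l}$, and $\mu$ is a
partition of $m$ with $l$ parts. Let $\D_m$ and $\D'_m$ consist of those $P$
for which $\ell$ factors through $\B^{\sp}_{2m}$ and $(\B')^{\sp}_{2m}$
respectively. By Proposition \ref{prop.frob},
$$
\D'_m\subset\D_m,\qquad\dim\D_m=b(g,m),\qquad\dim\D'_m=b'(g,m).
$$

Let $\sG_\lambda$ be the formal Gaussian mean for the density
$\exp(-\lambda u^2/2\hbar)$. It sends $u^{2j}$ to
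$(2j-1)!!\,(\hbar/\lambda)^j$ and odd powers of $u$ to $0$. For
$\psi\in\BQ[u,\hbar]$ put
$$
\sA_\lambda\psi=\sG_\lambda\bigl(\psi\exp(u^3/3\hbar)\bigr),\qquad
Z^+\psi=\sA_1\psi,\qquad Z^-\psi=\sA_{-1}\bigl(\psi(1+u,\hbar)\bigr).
$$
The series $Z^\pm\psi$ are the expansions of an Airy integral at the two
critical points of $u^3/3-u^2/2$. Directly from the definition,
\begin{gather}
Z^+(u^j)=\sG_1(u^j)+(\text{powers $\hbar^i$ with $i>j/2$}),
\label{eq.order}\\
(Z^-\psi)(\hbar)=(Z^+\iota\psi)(-\hbar),\qquad\text{where }
(\iota\psi)(u,\hbar)=\psi(1-u,-\hbar).\label{eq.iota}
\end{gather}

For $Q\in\BQ[Z_0^{\pm1},Z_1,Z_2,\dots]$ and $r\ge0$, define linear forms
$Q^\pm$ on
$\BQ[u,\hbar]^{\ot r}=\BQ[u_1,\hbar_1,\dots,u_r,\hbar_r]$ by
$$
Q^\pm(\psi_1\ot\dots\ot\psi_r)=
\frac{\partial^r}{\partial t_1\cdots\partial t_r}\,
Q\Bigl(Z^\pm\bigl(1+\sum_jt_j\psi_j\bigr)\Bigr)\Big|_{t=0}.
$$
Give each $u_j$ weight $1$ and each $\hbar_j$ weight $3$. The \emph{weight}
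of a polynomial is the largest weight of its monomials. It is preserved by
the involution $\iota$.

\begin{proposition}\label{prop.rel}
Let $P$ be as in \eqref{eq.P}.

(a) If $P\in\D_m$, then $P^+(\Psi)=(-1)^gP^-(\Psi)$ for all $r\ge0$ and all
$\Psi\in\BQ[u,\hbar]^{\ot r}$ of weight at most $3m-g$.

(b) We have $P\in\D'_m$ if and only if $P^+(\Psi)=0$ for all $r\ge0$ and all
$\Psi\in\BQ[u,\hbar]^{\ot r}$ of weight less than $3m-g$.
\end{proposition}

For example, take $m=2$ in (a). The case $g=5$, $r=0$ gives
$5e_1^2+72e_2=0$, and the case $g=4$, $\Psi=u$ gives $3e_1^2+32e_2=0$. With
$\kappa_j=(-1)^{j+1}e_j$, these agree with Faber's relations \cite{Fa}.

\begin{corollary}\label{cor.count}
Put $n=3m-g$. If $n\le0$, then $b'(g,m)=p(m)$. If $n>0$, then
$b'(g,m)\ge p(m)-n^3\exp(\frac{2\pi}3\sqrt n)$.
\end{corollary}

The main step of the paper is the following.

\begin{proposition}\label{prop.span}
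Each of the following families of monomials $e_\mu$ spans $\B^{\sp}_{2m}$:

(a) those with $\mu_2+\mu_3+\cdots\le(2g+1)/3$;

(b) those with $\mu_{k+1}+\mu_{k+2}+\cdots\le2(g-m)$, where
$k=\lfloor\log_2m\rfloor+3$.
\end{proposition}

\subsection{Deduction of Theorem \ref{thm.1}}\label{sub.deduce}

Since $b\ge b'$, Corollary \ref{cor.count} gives \eqref{eq.low}. Put
$\rho=\lfloor(2g+1)/3\rfloor$, so that $\rho\le g-1$. The first family in
Proposition \ref{prop.span} has at most $\sum_{j\le\rho}p(j)$ members, which
gives \eqref{eq.up1}. The second family is empty if $m>g$. Otherwise it has
at most $(m+1)^kp(2g-2m)$ members, which gives \eqref{eq.up2}. This proves
(b).

Put $c_0=\pi\sqrt{2/3}$. We use the classical estimates
$p(j)\le\exp(c_0\sqrt j)$ and $p(j)\sim\exp(c_0\sqrt j)/(4\sqrt3\,j)$, and
the inequality $\sqrt{j-y}\le\sqrt j-y/(2\sqrt j)$. Let
$\Delta=5\sqrt m\log m$. If $\frac32m+\Delta\le g<3m$, then
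$$
\tfrac{2\pi}3\sqrt{3m-g}\le c_0\sqrt{m-\tfrac23\Delta}
\le c_0\sqrt m-\tfrac53c_0\log m.
$$
Hence $1-b'(g,m)/p(m)=O(m^{4-5c_0/3})$, and the same holds for $b(g,m)$. If
$g\le\frac32m-\Delta$, then $\rho\le m-\frac23\Delta+\frac13$, and (b) gives
$b(g,m)/p(m)=O(m^{2-5c_0/3})$. As $5c_0/3>4$, this proves (a).

Summing \eqref{eq.up1} over $m\le g$ gives the upper bound in (c). For the
lower bound, apply (a) to the largest $m$ with $\frac32m+\Delta\le g$, which
is $\frac23g-O(\sqrt g\log g)$. Finally suppose that
$|m-\frac23g|\ge C\sqrt g\log^2g$. Using $b(g,m)\le p(m)$ on one side and
\eqref{eq.up2} on the other, we get
$$
b(g,m)\le\exp\bigl(\tfrac{2\pi}3\sqrt g-C\log^2g+O(\log^2g)\bigr)
$$
with an absolute implied constant. For large $C$ these degrees are
negligible. \qed

\section{Proofs of the statements of Section \ref{sec.2}}

\subsection{Proof of Proposition \ref{prop.frob}}

(a) At first let $R$ be arbitrary, and let $c$ be any symmetric trilinear
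form on $H$ with values in $R_1$. Define $x*y\in R\ot H$ by
$\la x*y,z\ra=c(x,y,z)$. In an algebra structure of the required kind,
multiplication by $x$ must have the form
$$
L_x1=x,\qquad L_xy=\beta(x,y)1+x*y+\la x,y\ra\om,\qquad
L_x\om=\gamma(x)1+\hat\beta x.
$$
Here $\beta$ is a symmetric form with values in $R_2$,
$\la\hat\beta x,y\ra=\beta(x,y)$, and $\gamma$ is a linear form with values
in $R_3$. Conversely, such operators are self-adjoint and generate $V$ from
$1$. If they commute, they therefore define a unique algebra structure of the
required kind.

The commutator $K_{xy}=[L_x,L_y]$ is skew-adjoint and kills $1$. On $H$ we
have $\la K_{xy}z,w\ra=(\Omega+N_\beta)(x,y,z,w)$, where
$$
N_\beta(x,y,z,w)=\beta(y,z)\la x,w\ra+\la y,z\ra\beta(x,w)
-\beta(x,z)\la y,w\ra-\la x,z\ra\beta(y,w).
$$
So it is necessary that
\begin{equation}\label{eq.weyl}
\Omega+N_\beta=0.
\end{equation}
Contracting $x$ with $w$ in $N_\beta$ gives
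$(D-2)\beta+(\tr\beta)\la\ ,\ \ra$. Since $D\ne1,2$, the map
$\beta\mapsto N_\beta$ is injective, and \eqref{eq.weyl} has at most one
solution.

Suppose that it has a solution. Then $K_{xy}\om=\nu(x,y)$ lies in $R\ot H$,
and $K_{xy}z=-\la\nu(x,y),z\ra1$. Explicitly,
$$
\nu(x,y)=\gamma(y)x-\gamma(x)y+x*\hat\beta y-y*\hat\beta x.
$$
The trace of $\nu(\,\cdot\,,y)$ is $(D-1)\gamma(y)$ plus terms independent of
$\gamma$. So exactly one $\gamma$ makes $\nu$ traceless, and we choose it.
The Jacobi identity $\sum_{\rm cyc}[L_x,K_{yz}]=0$, evaluated on $w,w'\in H$,
reads
$$
\sum_{{\rm cyc}(x,y,z)}\bigl(\la\nu(y,z),w'\ra\la x,w\ra
+\la\nu(y,z),w\ra\la x,w'\ra\bigr)=0.
$$
Contracting $x$ with $w'$ gives $(D-1)\la\nu(y,z),w\ra=0$. Thus $\nu=0$ and
the $L_x$ commute. We have shown that the algebra structure exists if and
only if \eqref{eq.weyl} is solvable, and that it is then unique.

For $R=\B'$ we have $\Omega=0$, hence $\beta=0$ and $\gamma=0$. Now let
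$R=\B$. The forms $\Omega$ and $N_\beta$ have the symmetries of a curvature
tensor. The scalar forms with these symmetries make up the module
$[2^2]_{\sp}\oplus[1^2]_{\sp}\oplus[0]_{\sp}$, and by injectivity the
$N_\beta$ fill out the last two summands. Since $\Omega$ is equivariant and
$\B_2$ contains no copy of $[2^2]_{\sp}$, equation \eqref{eq.weyl} is
solvable.

(b) By uniqueness the product is equivariant, so the $e_j$ are invariant.
The element $e$ is the image of the copairing of $V$ under multiplication.
We use the standard evaluation rule for commutative Frobenius algebras.
Take a connected graph with first Betti number $L$. Put the copairing of $V$
on each edge. At the $i$-th vertex, apply $\tau$ to the product of the
incident half-edges and of a given $X_i\in V$. Contracting a spanning tree
shows that the result is
\begin{equation}\label{eq.tqft}
\tau\Bigl(e^L\prod_iX_i\Bigr).
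\end{equation}
The copairing of $H$ is that of $V$ minus $1\ot\om+\om\ot1$. Hence
$\alpha_\Ga$ is a signed sum over the ways to cut some edges of $\Ga$ and to
label the two new legs of each cut by $1$ and $\om$. Each term is a product
of factors $\tau(e^L\om^j)$.

In $\B$ the form $c$ is traceless, so $e=\chi\om+(\tr\beta)1$ and
$e_1=2\chi\tr\beta$. Thus $\om$ is a polynomial in $e$ and $e_1$, and
$\alpha_\Ga$ is a polynomial in the $e_j$.

In $\B'$ we have $H\om=0$, hence $\om^2=e\om=0$. A term with $j\ge1$ cuts
therefore vanishes unless every component carrying an $\om$ is a tree with
exactly one $\om$. A trivalent tree has at least three legs, so this would
require at least $2j$ legs labelled $1$, and there are only $j$. Only the
uncut term remains. It equals $e_m$ if $\Ga$ is connected of degree $m$.

(c) In the algebra $V$ over $\B'$, put
$$
\tilde\om=\frac1\chi\Bigl(e-\frac{e_1}{2\chi}1\Bigr),\qquad
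\tilde x=x-\la x,\tilde\om\ra1.
$$
The map $(1,x,\om)\mapsto(1,\tilde x,\tilde\om)$ is an equivariant isometry
of $V$. The form $\tilde c(x,y,z)=\tau(\tilde x\tilde y\tilde z)$ is
traceless, because $\sum\tilde h_i\tilde h^i=e-2\tilde\om$ is orthogonal to
every $\tilde x$. So $c\mapsto\tilde c$ defines an equivariant homomorphism
$\La U\to\B'$.

Let $x_i,y_i$ be a symplectic basis of $H$. The submodule
$[2^2]_{\sp}\subset\La^2U$ is generated by the highest weight vector
$\sum_{i\ge3}(x_1\we x_2\we x_i)\we(x_1\we x_2\we y_i)$, which is a nonzero
multiple of $\Omega(x_1,x_1,x_2,x_2)$. Equation \eqref{eq.weyl} for
$\tilde c$ shows that this vector maps to zero. We obtain a homomorphism
$\B\to\B'$. By the uniqueness in (a), the isometry above identifies
$\B'\ot_\B V$ with the algebra $V$ over $\B'$. Hence $e_j\mapsto e_j$. \qed

\subsection{Proof of Proposition \ref{prop.rel}}

We start with two remarks. First, let
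$$
F=z_{0,1}\hbar+\sum_{2a-2+k>0}z_{k,a}u^k\hbar^a,
$$
with $z_{0,1}$ nilpotent. By Wick's theorem, $\log\sG_\lambda(\exp(F/\hbar))$
is a sum over connected graphs with labelled vertices, each divided by the
order of its automorphism group. A $k$-valent vertex with label $a$
contributes $k!\,z_{k,a}$, and an edge contributes $\lambda^{-1}$. The graph
carries the power $\hbar^{L-1}$, where $L$ is its first Betti number plus the
sum of its labels. As $2(L-1)=\sum(2a-2+k)$, summed over the vertices, each
power of $\hbar$ occurs finitely often. Replace $\hbar^{L-1}$ by $e_{L-1}$ in
this sum, and call the exponential of the result $\W_\lambda(F)$. By
\eqref{eq.P},
\begin{equation}\label{eq.wick}
P\bigl(\sG_\lambda(\exp(F/\hbar))\bigr)=\ell\bigl(\W_\lambda(F)\bigr).
\end{equation}

Second, let $\psi=1+\sum_{j=1}^rt_j\psi_j$, where $t_j^2=0$ and the $\psi_j$
are monomials. Let $n$ be the weight of $\Psi=\psi_1\ot\dots\ot\psi_r$. The
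substitution $(u,\hbar)\mapsto(\ep u,\ep^3\hbar)$ shows that
\begin{equation}\label{eq.scale}
\begin{aligned}
{}[t_1\cdots t_r]\,P(\sA_\ep\psi)&=\ep^{n-3m}P^+(\Psi),\\
[t_1\cdots t_r]\,P\bigl(\sA_{-\ep}(\psi(\ep+u,\hbar))\bigr)
&=\ep^{n-3m}P^-(\Psi).
\end{aligned}
\end{equation}

(a) Take $R=\B$. Extend $\ell$ to a linear form on $\B$ that vanishes outside
degree $2m$. Let $X=u1+\theta+v\om$ be the general even element of
$\BQ1\oplus H\oplus\BQ\om$; thus $u,v$ are even variables, and $\theta$ has
$2g$ odd coordinates. With $\psi$ as above, put
$$
f(u)=u^3/3-\ep u^2/2,\qquad S=\tau\bigl(f(X)+e\log\psi(X,e)\bigr).
$$
Then $S$ is a polynomial in $u,v,\theta,\ep$ and the $t_j$. Modulo the
elements of positive degree in $\B$, the algebra $V$ is the cohomology of a
surface, and
$$
S\equiv vf'(u)+\tfrac12f''(u)\la\theta,\theta\ra+\chi\log\psi(u,0).
$$
The last two terms are nilpotent. Let $\int d\theta$ extract the coefficient
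of $\la\theta,\theta\ra^g/(2^gg!)$. It follows that
$$
\int d\theta\ \ell(\exp S)=\exp(vf'(u))\sum_kv^kQ_k(u),
$$
where the sum is finite and the $Q_k$ are polynomials in $u,\ep$ and the
$t_j$. Consider
$$
\eta=\sum_k\frac{(-1)^kk!\,Q_k(u)}{f'(u)^{k+1}}\,du.
$$
Since $f'=u^2-\ep u$ is monic, expansion at infinity shows that
$\Res_0\eta+\Res_\ep\eta$ is a polynomial in $\ep$.

We now compute each residue. Let $u_0\in\{0,\ep\}$ and $\lambda=-f''(u_0)$.
After replacing $u$ by $u_0+u$, and using $\tau(1)=0$, we have
$$
S=-\tfrac\lambda2\la X,X\ra+\tau(F(X,e)),\qquad
F=u^3/3+\hbar\log\psi(u_0+u,\hbar).
$$
Let $\BE$ be the Gaussian mean in $X$ whose covariance is $\lambda^{-1}$
times the copairing of $V$. Wick's theorem and \eqref{eq.tqft} give
$\BE\exp\tau(F(X,e))=\W_\lambda(F)$.

On the other hand $\la X,X\ra=2uv+\la\theta,\theta\ra$. So
$\BE(u^jv^k)=\delta_{jk}k!\,\lambda^{-k}$, and for a polynomial $Q$,
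$$
(-\lambda)^{g-1}\,\BE\bigl(v^kQ(u,\theta)\bigr)=
\Res_{u=0}\frac{(-1)^kk!\,du}{(-\lambda u)^{k+1}}
\int d\theta\ \exp\bigl(-\tfrac\lambda2\la\theta,\theta\ra\bigr)Q(u,\theta).
$$
We apply this termwise to $\ell(\exp\tau(F(X,e)))$. The $\theta$-integral is
then $\exp(vu^2)\sum_kv^kQ_k(u_0+u)$, and only finitely many of its terms
contribute. Since
$$
\sum_{j\ge0}\frac{u^{2j}}{j!}\,\frac{(-1)^{k+j}(k+j)!}{(-\lambda u)^{k+j+1}}
=\frac{(-1)^kk!}{(u^2-\lambda u)^{k+1}}
=\frac{(-1)^kk!}{f'(u_0+u)^{k+1}},
$$
we conclude from \eqref{eq.wick} that
$$
\Res_{u_0}\eta=(-\lambda)^{g-1}\ell(\W_\lambda(F))
=(-\lambda)^{g-1}P\bigl(\sA_\lambda(\psi(u_0+u,\hbar))\bigr).
$$
Here $\lambda=\ep$ for $u_0=0$, and $\lambda=-\ep$ for $u_0=\ep$. By
\eqref{eq.scale}, the coefficient of $t_1\cdots t_r$ in the sum of the two
residues is
$$
\ep^{\,g-1+n-3m}\bigl((-1)^{g-1}P^+(\Psi)+P^-(\Psi)\bigr).
$$
This is a polynomial in $\ep$, so it vanishes if $n\le3m-g$.

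(b) We first list the relations among the $\alpha_\Ga$ in $\B'_{2m}$. The
degree $2m$ part of the defining ideal is an equivariant image of
$H^{\ot4}\ot H^{\ot(6m-6)}$. By complete reducibility and the first
fundamental theorem, its invariants are spanned by the differences
$\alpha_{\Ga_I}-\alpha_{\Ga_H}$ of graphs related by an $I=H$ move. This is
the argument of \cite[\S3.1]{GN}, and it holds in every genus.

The second fundamental theorem \cite{W,DP} says that the relations among the
pairings of vectors of $H$ are generated by the Pfaffians of size $2g+2$. Its
multilinear part gives the relations among the $\alpha_\Ga$ in
$\La^{2m}\La^3H$. They are spanned by the sums
\begin{equation}\label{eq.pf}
\sum_M\alpha_{G/M},
\end{equation}
where $G$ is a trivalent graph with $2m$ vertices and $2j>2g$ legs, $M$ runs
over the perfect matchings of the legs, and $G/M$ is obtained by joining the
matched legs. The signs of the Pfaffian are absorbed by the Koszul rule.

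An $I=H$ move does not change the degrees of the components of a graph. So by
Proposition \ref{prop.frob}(b), $P\in\D'_m$ if and only if $\ell$ kills the
sums \eqref{eq.pf}, where a component of degree $i$ is read as $e_i$.

A component of $G$ with $k$ legs and first Betti number $a$ has $2a-2+k>0$
vertices, and all such pairs $(k,a)$ occur. Collapse it to a $k$-valent
vertex with label $a$. Up to nonzero factors, the sums \eqref{eq.pf} then
become the coefficients of the monomials $\ep^{-j}\prod z_{k,a}$ with $j>g$
in the degree $2m$ part of $\W_\ep(F)$, where $z_{0,1}=0$. By
\eqref{eq.wick}, $P\in\D'_m$ is therefore equivalent to the condition
\begin{equation}\label{eq.pole}
\ep^gP\bigl(\sG_\ep(\exp(F/\hbar))\bigr)\ \text{ has no pole at $\ep=0$,
identically in the $z_{k,a}$.}
\end{equation}

Assume \eqref{eq.pole}, and take
$F=u^3/3+\hbar\log(\psi/\psi(0,0))$. As $P$ is homogeneous of degree $\chi$
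in $Z$, the function $\ep^gP(\sA_\ep\psi)$ has no pole. By \eqref{eq.scale},
$P^+(\Psi)=0$ for $n<3m-g$.

Conversely, assume this vanishing. It suffices to check \eqref{eq.pole} for
complex $z_{k,a}$ with $z_{3,0}\ne0$. We use a formal version of the cubic
normal form of \cite{CFU}: there are $\varphi\in u\,\BC[[\ep,u]]$, with
$\varphi'(0)$ a unit, and $\delta\in\ep\,\BC[[\ep]]$ such that
$$
F(\varphi,0)-\ep\varphi^2/2=u^3/3-\delta u^2/2.
$$
Modulo $\ep$, this is solved by extracting a cube root. If it is solved
modulo $\ep^i$, the error in order $\ep^i$ lies in $u^2\BC[[u]]$. Its $u^2$
term is removed by changing $\delta$. The rest is removed by adding an
element of $\ep^iu\,\BC[[u]]$ to $\varphi$, because $\partial_uF(u,0)$ is
$u^2$ times a unit.

Comparing the coefficients of $u^2$ gives $\delta=\ep\varphi'(0)^2$. Formal
Gaussian integrals are invariant under change of variable, so
$$
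\sG_\ep(\exp(F/\hbar))=\sA_\delta\tilde\psi,\qquad
\tilde\psi=\frac{\varphi'(u)}{\varphi'(0)}
\exp\frac{F(\varphi,\hbar)-F(\varphi,0)}\hbar.
$$
Write $\tilde\psi=1+\sum s_j\psi_j$, where $s_j\in\BC[[\ep]]$ and the
$\psi_j$ are the nonconstant monomials in $u,\hbar$. Only finitely many of
them affect $\sA_\delta\tilde\psi$ modulo $\hbar^{m+1}$, and none affects its
constant term. So $P(\sA_\delta\tilde\psi)$ is a polynomial in the $s_j$. By
\eqref{eq.scale}, its coefficients are multiples of
$\delta^{n-3m}P^+(\Psi)$, and by assumption only $n\ge3m-g$ occurs. Since
$\delta/\ep$ is a unit, \eqref{eq.pole} follows. \qed

\subsection{Proof of Corollary \ref{cor.count}}

If $n\le0$, Proposition \ref{prop.rel}(b) imposes no condition. Let $n>0$.
Integration by parts gives
$$
Z^+\bigl(u^{j+2}-u^{j+1}+j\hbar u^{j-1}\bigr)=0\qquad(j\ge0).
$$
So each factor of $\Psi$ can be replaced by a combination of the $\hbar^i$
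and $\hbar^iu$, without raising its weight. A factor $1$ can be dropped by
Euler's identity, and the order of the factors is irrelevant. Hence the
codimension of $\D'_m$ is at most the number of partitions of integers less
than $n$ into parts of the form $3i$ or $3i+1$.

Such a partition is determined by its number of parts equal to $1$, together
with a pair of ordinary partitions of total size $j<n/3$. For each $j$ there
are at most $(j+1)\exp(c_0\sqrt{2j})$ such pairs. The total is at most
$n^3\exp(c_0\sqrt{2n/3})=n^3\exp(\frac{2\pi}3\sqrt n)$. \qed

\subsection{Proof of Proposition \ref{prop.span}}

To make $Z^+\psi$ vanish to order $j$, one can take $\psi=\hbar^j$, of weight
$3j$, or $\psi=u^{2j}$, of weight $2j$. Gauss's continued fraction achieves
weight $3j/2$, and this is the source of the constant in our theorems.

\begin{lemma}\label{lem.pade}
For each $j\ge0$ there is $q_j\in\BQ[u,\hbar]$ of weight at most $3j/2$ such
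that $Z^+q_j=\hbar^j+O(\hbar^{j+1})$ and $q_j(1,0)\ne0$.
\end{lemma}

\begin{proof}
Put $\Phi(a,b)=\sum_{i\ge0}(a)_i(b)_i(6\hbar)^i/i!$, where $(a)_i$ is the
rising factorial. Comparing ratios of consecutive coefficients, we find
\begin{align*}
Z^+1&=\sum_{i\ge0}\frac{(6i-1)!!}{3^{2i}(2i)!}\hbar^i
=\Phi(\tfrac16,\tfrac56),\\
Z^+u&=\sum_{i\ge0}\frac{(6i+3)!!}{3^{2i+1}(2i+1)!}\hbar^{i+1}
=\hbar\,\Phi(\tfrac56,\tfrac76).
\end{align*}
Since $(a+1)_i-(a)_i=i\,(a+1)_{i-1}$, we also have
$$
\Phi(a+1,b)-\Phi(a,b)=6b\hbar\,\Phi(a+1,b+1).
$$
Let $a_0=\frac16$, $a_1=\frac56$ and $a_{j+2}=a_j+1$. Define
$$
q_0=1,\qquad q_1=u,\qquad q_{j+2}=\frac{q_{j+1}-\hbar q_j}{6a_{j+1}}.
$$
By induction, $Z^+q_j=\hbar^j\Phi(a_j,a_{j+1})$. The other two assertions are
immediate from the recursion.
\end{proof}

For a partition $\mu$ put $q_\mu=q_{\mu_1}\ot q_{\mu_2}\ot\cdots$. Its weight
is at most $\frac32|\mu|$. Write $\partial_i=\partial/\partial Z_i$ and
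$\partial_\mu=\prod_j\partial_{\mu_j}$, and give $Z_i$ degree $i$.

\begin{lemma}\label{lem.detect}
Let $Q\in\BQ[Z_0^{\pm1},Z_1,\dots]$ have degree at most $d$, and let $\mu$ be
a partition of $d$. Then $Q^+(q_\mu)=\partial_\mu Q|_{Z_0=1}$. This is a
nonzero multiple of the coefficient of $Z_\mu$ in $Q|_{Z_0=1}$.
\end{lemma}

\begin{proof}
The derivative in the direction $Z^+q_j$ is $\partial_j$ plus a combination
of the $\partial_i$ with $i>j$. In the product of these operators over the
parts of $\mu$, every term other than $\partial_\mu$ lowers the degree by
more than $d$, and so kills $Q$. The function $\partial_\mu Q$ depends on
$Z_0$ only, and $Z^+1$ has constant term $1$.
\end{proof}

Now let $0\ne P\in\D_m$. For $k\ge1$, let $s_k$ be the largest value of
$\mu_1+\dots+\mu_k$ over the monomials $Z_0^{\chi-l}Z_\mu$ that occur in $P$.
By \eqref{eq.P}, the coefficient of such a monomial is a combination of the
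$\ell(e_{\mu'})$, where $\mu'$ is obtained by merging parts of $\mu$. Hence
$\ell(e_{\mu'})\ne0$ for some $\mu'$ with $\mu'_1+\dots+\mu'_k\ge s_k$. It
therefore suffices to prove that
$$
m-s_1\le(2g+1)/3,\qquad\text{and}\qquad m-s_k\le2(g-m)\ \text{ for }
k=\lfloor\log_2m\rfloor+3.
$$
Indeed, no nonzero form on $\B^{\sp}_{2m}$ can then vanish on either family.

In each case we construct $\Psi$ with $P^+(\Psi)\ne0$ and $P^-(\Psi)=0$. By
Proposition \ref{prop.rel}(a), its weight must be at least $3m-g+1$. All
exponents of $Z_0$ in $P$ are negative, so $\partial_0$ kills no monomial.
Thus $s_k$ is the largest value of $i_1+\dots+i_k$, with all $i_j\ge0$, for
which $\partial_{i_1}\cdots\partial_{i_k}P\ne0$.

(a) Put $s=s_1$ and $\psi=\iota q_{s+1}$. By \eqref{eq.iota},
$Z^-\psi=O(\hbar^{s+1})$. As $P$ involves only $Z_0,\dots,Z_s$, the form
$P^-$ vanishes on every tensor with a factor $\psi$.

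Let $Q$ be the derivative of $P$ in the direction $Z^+\psi$. It has degree at
most $m$, and its part of degree $m$ is $q_{s+1}(1,0)\,\partial_0P$, which is
nonzero on $Z_0=1$. By Lemma \ref{lem.detect}, there is a partition $\mu$ of
$m$ with $P^+(\psi\ot q_\mu)=Q^+(q_\mu)\ne0$. Therefore
$$
\tfrac32(s+1)+\tfrac32m\ge3m-g+1,
$$
that is, $m-s\le(2g+1)/3$.

(b) Put $s=s_k$. Choose a partition $\mu$ of $m-s$ such that the numbers
$$
C_{\mathbf i}=\partial_{i_1}\cdots\partial_{i_k}\partial_\mu P|_{Z_0=1}
\qquad(i_1+\dots+i_k=s)
$$
are not all zero. For rational numbers $\xi_1,\dots,\xi_k$ with sum zero, put
$$
T=(\xi_1u_1+\dots+\xi_ku_k)^{2s},\qquad
\Psi=\bigl((1-u_1)T\bigr)\ot q_\mu.
$$

The polynomial $T$ is even and invariant under simultaneous translation of
the $u_j$. So applying $\iota$ in each variable turns $(1-u_1)T$ into $u_1T$,
which is homogeneous of degree $2s+1$. By \eqref{eq.order} and
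\eqref{eq.iota}, the series $(Z^-)^{\ot k}((1-u_1)T)$ contains only monomials
$\hbar_1^{i_1}\cdots\hbar_k^{i_k}$ of total degree greater than $s$. The
corresponding derivatives of $P$ vanish, so $P^-(\Psi)=0$.

For the same reason, the only part of $(Z^+)^{\ot k}((1-u_1)T)$ that
contributes to $P^+(\Psi)$ is $\sG_1^{\ot k}(T)$, which has degree $s$. Apply
Lemma \ref{lem.detect} to each $\partial_{i_1}\cdots\partial_{i_k}P$ with
$i_1+\dots+i_k=s$. We get
$$
P^+(\Psi)=(2s)!\sum_{\mathbf i}C_{\mathbf i}
\prod_{j=1}^k\frac{\xi_j^{2i_j}}{2^{i_j}\,i_j!}.
$$
The right side is a nonzero polynomial of degree $2s$ that is even in each
$\xi_j$. If it vanished on the hyperplane $\sum\xi_j=0$, it would be
divisible by all $2^{k-1}$ linear forms $\xi_1\pm\xi_2\pm\dots\pm\xi_k$. This
is impossible, because $2^{k-1}>2m\ge2s$. So the $\xi_j$ can be chosen with
$P^+(\Psi)\ne0$. Therefore
$$
2s+1+\tfrac32(m-s)\ge3m-g+1,
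$$
that is, $m-s\le2(g-m)$. \qed

\medskip
At $m=2g/3$ the exponent in \eqref{eq.up2} matches the growth found in
Theorem \ref{thm.1}(c). We do not expect it to be sharp for larger $m$.

\begin{question}
Is $b(g,m)=p(g-2-m)$ for $2g/3\le m\le g-2$?
\end{question}

\section{Proof of Theorem \ref{thm.2}}

Let $g<\frac32m$ and $P\in\D'_m$. For every partition $\mu$ of $m$, the
weight of $q_\mu$ is at most $\frac32m<3m-g$. So $P^+(q_\mu)=0$ by
Proposition \ref{prop.rel}(b). By Lemma \ref{lem.detect}, all coefficients of
$P$ vanish. Hence $b'(g,m)=0$. The second assertion was proved in
\S\ref{sub.deduce}.

For the last assertion we use the twisted Morita--Mumford--Miller classes
$$
\kappa_{k,a}\in H^{2a-2+k}(M_{g,1},H^{\ot k})\qquad(2a-2+k>0).
$$
They are alternating in the $k$ factors, and $\kappa_{0,j+1}$ is the $j$-th
Morita--Mumford--Miller class. They satisfy the contraction formulas of
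Kawazumi and Morita \cite{KM}; see \cite[Proposition 3.10]{KR}, where the
correction terms vanish for a surface with boundary. Up to the signs fixed by
the order of the factors, contracting one factor of $\kappa_{k,a}$ with one
of $\kappa_{k',a'}$ gives $\kappa_{k+k'-2,a+a'}$, and contracting two factors
of $\kappa_{k,a}$ gives $\kappa_{k-2,a+1}$.

The class $\kappa_{3,0}\in H^1(M_{g,1},\La^3H)$ defines an algebra
homomorphism
$$
(\La\La^3H)^{\sp}\longrightarrow H^*(M_{g,1},\BQ).
$$
The contraction of two copies of $\kappa_{3,0}$ is the alternating class
$\kappa_{4,0}$. So the homomorphism respects the relation $I=H$, and factors
through $(\B')^{\sp}$. Contracting all the edges shows that it takes a
connected graph of degree $j$ to a nonzero multiple of $\kappa_{0,j+1}$.
Every monomial of degree $2m$ in the Morita--Mumford--Miller classes thus
lies in the image of $(\B')^{\sp}_{2m}$, which is zero when $2m>4g/3$. \qed

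\begin{thebibliography}{CFU}

\bibitem[Ak]{Ak} H. Akazawa,
{\em Symplectic invariants arising from a Grassmann quotient and trivalent
graphs}, Math. J. Okayama Univ. {\bf 47} (2005) 99--117.

\bibitem[CFU]{CFU} C. Chester, B. Friedman, F. Ursell,
{\em An extension of the method of steepest descents},
Proc. Cambridge Philos. Soc. {\bf 53} (1957) 599--611.

\bibitem[DP]{DP} C. De Concini, C. Procesi,
{\em A characteristic free approach to invariant theory},
Adv. Math. {\bf 21} (1976) 330--354.

\bibitem[Fa]{Fa} C. Faber,
{\em A conjectural description of the tautological ring of the moduli space
of curves}, Moduli of curves and abelian varieties, Vieweg (1999) 109--129.

\bibitem[GG]{GG} S. Garoufalidis, E. Getzler,
{\em Graph complexes and the symplectic character of the Torelli group},
arXiv:1712.03606.

\bibitem[GN]{GN} S. Garoufalidis, H. Nakamura,
{\em Some $IHX$-type relations on trivalent graphs and symplectic
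representation theory}, Math. Res. Lett. {\bf 5} (1998) 391--402;
corrigendum, ibid. {\bf 14} (2007) 689--690.

\bibitem[Ha]{Ha} R. Hain,
{\em Infinitesimal presentations of the Torelli groups},
J. Amer. Math. Soc. {\bf 10} (1997) 597--651.

\bibitem[Ja]{Ja} F. Janda,
{\em Frobenius manifolds near the discriminant and relations in the
tautological ring}, arXiv:1505.03419.

\bibitem[KM]{KM} N. Kawazumi, S. Morita,
{\em The primary approximation to the cohomology of the moduli space of
curves and cocycles for the stable characteristic classes},
Math. Res. Lett. {\bf 3} (1996) 629--641.

\bibitem[KR]{KR} A. Kupers, O. Randal-Williams,
{\em On the cohomology of Torelli groups}, Forum Math. Pi {\bf 8} (2020) e7.

\bibitem[Lo]{Lo} E. Looijenga,
{\em On the tautological ring of $\mathcal M_g$},
Invent. Math. {\bf 121} (1995) 411--419.

\bibitem[Mo1]{Mo1} S. Morita,
{\em A linear representation of the mapping class group of orientable
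surfaces and characteristic classes of surface bundles},
Topology and Teichm\"uller spaces, World Scientific (1996) 159--186.

\bibitem[Mo2]{Mo2} S. Morita,
{\em Generators for the tautological algebra of the moduli space of curves},
Topology {\bf 42} (2003) 787--819.

\bibitem[Mo3]{Mo3} S. Morita,
{\em Cohomological structure of the mapping class group and beyond},
Proc. Sympos. Pure Math. {\bf 74} (2006) 329--354.

\bibitem[PP]{PP} R. Pandharipande, A. Pixton,
{\em Relations in the tautological ring of the moduli space of curves},
arXiv:1301.4561.

\bibitem[PPZ]{PPZ} R. Pandharipande, A. Pixton, D. Zvonkine,
{\em Tautological relations via $r$-spin structures},
J. Algebraic Geom. {\bf 28} (2019) 439--496; arXiv:1607.00978.

\bibitem[Pi]{Pi} A. Pixton,
{\em The tautological ring of $\mathcal M_{25}$ is not Gorenstein},
arXiv:2609.15949.

\bibitem[RW]{RW} O. Randal-Williams,
{\em On the cohomology of Torelli groups. II}, arXiv:2301.01062.

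\bibitem[W]{W} H. Weyl,
{\em The classical groups}, 2nd ed., Princeton Univ. Press, 1946.

\end{thebibliography}
\end{document}
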